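\documentclass[12pt]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}

\title{Rational exponents above the independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A rational number $r$ is \emph{realizable} for a graph $H$ if, for some finite family $\cF$, the largest number of copies of $H$ in an $\cF$-free graph on $n$ vertices is $\Theta(n^r)$. We prove that for every graph $H$, all rationals between the independence number $\alpha(H)$ and the order $v(H)$ are realizable, using at most $v(H)$ forbidden graphs. The endpoint $\alpha(H)$ cannot be lowered in general. For triangle-free $H$, we show that a single forbidden graph suffices on an interval containing $[v(H)-1,v(H)]$. We also determine the realizable rationals for complete bipartite graphs and for cores, and hence for almost all graphs.
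\end{abstract}

\section{Introduction}\label{sec::intro}

The generalized Tur\'an number $\ex(n,H,\cF)$, studied systematically since the work of Alon and Shikhelman~\cite{AS16}, is the largest number of copies of $H$ that an $n$-vertex graph can have without containing a member of $\cF$. We write $\ex(n,\cF)$ when $H=K_2$. A rational number $r$ is \emph{realizable for $H$} if $\ex(n,H,\cF)=\Theta(n^r)$ for some finite family $\cF$. English, Halfpap, and Krueger~\cite{EHK} raised the problem of finding the realizable rationals for a given $H$. No rational in $(0,1)$ is ever realizable~\cite{EHK,ES25}, so we consider only the interval $[1,v(H)]$.

For $H=K_2$ the problem goes back to Erd\H{o}s and Simonovits. Bukh and Conlon~\cite{BC18} proved that every rational in $[1,2]$ is realizable. The rational exponents conjecture, which asks for a single forbidden graph, was settled in 2026. The proof was found by GPT-6 Astra~\cite{AB26}, and is presented by Conlon, Janzer, Jiang, Kim, Lee, Liu, Longbrake, and Yepremyan~\cite{CJ26}. The answer is also known for cliques and stars, which behave quite differently from each other.

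\begin{theorem}[English, Halfpap, Krueger~\cite{EHK}]\label{thm::EHK}
Let $r\geq 1$ be rational. Then $r$ is realizable for $K_t$ if and only if $r\leq t$, and $r$ is realizable for $K_{1,t}$ if and only if $r=1$ or $t\leq r\leq t+1$.
\end{theorem}

For an arbitrary graph $H$ of maximum degree $\Delta\geq 1$, English and Spiro~\cite{ES25} realized the rationals in $[v(H)-e(H)/(2\Delta^2),v(H)]$, and for trees they realized those in $[v(H)-e(H)/\Delta,v(H)]$. Van der Beek and Bishnoi~\cite{BB25} realized the rationals in $[v(H)-1,v(H)]$ for every $H$ with an edge. (For the variant in which $H$ may depend on $r$, see~\cite{BB25,HY26}.) Our main result contains all of these intervals, as well as both intervals in Theorem~\ref{thm::EHK}.

\begin{theorem}\label{thm::main}
For every graph $H$, every rational $r\in[\alpha(H),v(H)]$ is realizable for $H$. Moreover, the forbidden family can be chosen to have at most $v(H)$ members, and at most two members if $H$ is triangle-free.
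\end{theorem}

Note that the bound on the number of forbidden graphs does not depend on $r$. As for a single forbidden graph, Janzer, Longbrake, and Yepremyan~\cite{JLY26} confirmed a conjecture of Spiro by showing that infinitely many exponents occur for every $H$ with an edge. For triangle-free $H$ we obtain all the rationals in an interval.

\begin{theorem}\label{thm::single}
Let $H$ be a triangle-free graph of maximum degree $\Delta\geq 1$. For every rational $r\in[v(H)-e(H)/\Delta,\,v(H)]$, there is a graph $F$ with $\ex(n,H,F)=\Theta(n^r)$.
\end{theorem}

This interval always contains $[v(H)-1,v(H)]$. It equals $[\alpha(H),v(H)]$ when $H$ is regular and bipartite, or complete bipartite. Theorem~\ref{thm::single} and the bounds on the family size in Theorem~\ref{thm::main} use~\cite{CJ26} as an input, but the first assertion of Theorem~\ref{thm::main} does not.

Below $\alpha(H)$, we solve the problem for two classes of graphs. A graph is a \emph{core} if each of its endomorphisms is an automorphism. Cliques and odd cycles are cores, and so are almost all graphs (see~\cite{HN04}).

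\begin{theorem}\label{thm::cores}
If $H$ is a core, then every rational in $[1,v(H)]$ is realizable for $H$. In particular, this holds for a $1-o(1)$ proportion of the graphs on $t$ vertices as $t\to\infty$.
\end{theorem}

\begin{theorem}\label{thm::bipartite}
Let $1\leq a\leq b$. A rational $r\geq 1$ is realizable for $K_{a,b}$ if and only if $r\in[1,a]\cup[b,a+b]$.
\end{theorem}

Since $\alpha(K_{a,b})=b$, the interval in Theorem~\ref{thm::main} cannot be extended to the left for any $K_{a,b}$ with $a<b$. We do not classify the exponents below $\alpha(H)$ for all graphs. The following proposition shows that doing so would require solving classical bipartite Tur\'an problems.

\begin{prop}\label{prop::hard}
For every connected graph $F$ of minimum degree at least $2$, there is a graph $H$ such that the following holds for all rational $r\in(1,2)$. If $r$ is realizable for $H$, then $\ex(n,F)=\Omega(n^r)$, and if $\ex(n,F)=\Theta(n^r)$, then $r$ is realizable for $H$.
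\end{prop}

For example, since $\ex(n,C_8)=O(n^{5/4})$ by~\cite{BS74}, there is a graph for which $5/4$ is realizable if and only if $\ex(n,C_8)=\Theta(n^{5/4})$.

\subsection{Lower bounds: adding universal vertices}\label{sec::intro:lower}

We first state the two results that we use from the literature. An \emph{embedding} is an injective graph homomorphism.

\begin{definition}
A \emph{rooted graph} $(T,R)$ consists of a graph $T$ and a nonempty set $R\subsetneq V(T)$ of \emph{roots}. Its \emph{density} is the minimum of $i(W)/|W|$ over all nonempty $W\subseteq V(T)\setminus R$, where $i(W)$ counts the edges with at least one end in $W$. The \emph{power} $(T,R)^L$ is the finite family of all unions of the images of $L$ distinct embeddings of $T$ that agree on $R$.
\end{definition}

Thus $G$ is $(T,R)^L$-free exactly when every map $R\to V(G)$ extends to fewer than $L$ embeddings of $T$. The random algebraic method gives the following lower bound.

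\begin{theorem}[Spiro~{\cite[Proposition 2.1]{S24}}]\label{thm::lower}
Let $H$ be a graph, let $d>0$ be rational, and let $(T_i,R_i)$ be finitely many rooted graphs of density at least $d$. For all sufficiently large $L$,
\[
\ex\Big(n,H,\bigcup_i(T_i,R_i)^L\Big)=\Omega\big(n^{v(H)-e(H)/d}\big).
\]
\end{theorem}

The only upper bounds that we take as input concern the number of edges.

\begin{theorem}\label{thm::edges}
Let $\rho\geq 1$ be rational.
\begin{enumerate}
\item[(a)] \textup{(Bukh, Conlon~\cite{BC18})} There is a rooted tree $(T,R)$ of density $\rho$ such that $\ex(n,(T,R)^L)=O(n^{2-1/\rho})$ for every $L$.
\item[(b)] \textup{(\cite[Section 2]{CJ26})} There is a connected bipartite rooted graph $(T,R)$ of density $\rho$ such that, for every $L$, the graph $J\in(T,R)^L$ whose $L$ copies of $T$ are disjoint outside $R$ satisfies $\ex(n,J)=O(n^{2-1/\rho})$.
\end{enumerate}
For $\rho=1$, one may take $T$ to be an edge with one root in both parts.
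\end{theorem}

The exponent $v(H)-e(H)/d$ in Theorem~\ref{thm::lower} is that of a random graph with edge probability $n^{-1/d}$. For small $d$ there may be no matching upper bound, because a few vertices of very large degree can lie in many more copies of $H$. This already happens for stars. We make such vertices part of the construction. If we forbid $v(H)$ disjoint copies of each graph instead of one, then we may add $v(H)-1$ universal vertices to the graph from Theorem~\ref{thm::lower}. (Gerbner, Methuku, and Vizer~\cite{GMV19} studied this effect of forbidding disjoint copies.) Only an induced subgraph of $H$ then has to be found in the random part, which leads to the exponent
\[
g_d(H):=\max_{U\subseteq V(H)}\left(|U|-\frac{e(H[U])}{d}\right).
\]
As $d$ goes from $1$ to $\infty$, this moves continuously from $\alpha(H)$ to $v(H)$. We show that $g_d(H)$ is realizable for every graph $H$ and every rational $d\geq 1$.

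\subsection{Upper bounds: counting inside neighborhoods}\label{sec::intro:upper}

The upper bounds in~\cite{EHK,ES25} come from gluing copies of $H$ in a tree-like way to form a rooted graph of density exactly $d$. We avoid this step, and our forbidden graphs depend very little on $H$.

A vertex of $H$ of degree at least $d$ is easy to handle: once $K_{\ceil{d},L}$ is forbidden, the images of its neighbors leave only $O(1)$ choices for it. So the task is to count graphs of maximum degree less than $d$. We embed them one vertex at a time. At each stage, the candidates for a remaining vertex lie in the common neighborhood of some vertices that are already placed. Our forbidden graphs limit the number of edges between any two such candidate sets, \emph{at every scale}. Using the smaller scales, we show that few choices of the next vertex leave an unusually large candidate set, and the degree condition makes the total contribution of these choices a convergent series.

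The forbidden graphs are modeled on the reduction of Erd\H{o}s and Simonovits~\cite{ES70}, which joins a new vertex to each side of a bipartite graph, and which Kang, Kim, and Liu~\cite{KKL21} applied to rooted graphs. Passing to neighborhoods is a standard way to count subgraphs of $K_{s,t}$-free graphs~\cite{AS16}. F\"uredi and K\"undgen~\cite{FK06} used edge bounds for subgraphs to control moments of the degree sequence.

\subsection{Notation and organization}\label{sec::intro:org}

For a set $S$ of vertices in a graph $G$, let $N(S)$ be the set of vertices adjacent to all of $S$. In particular, $N(\emptyset)=V(G)$ and $N(S)\cap S=\emptyset$. For sets $A,B\subseteq V(G)$, which may intersect, $e(A,B)$ is the number of adjacent pairs in $A\times B$. We write $pF$ for the union of $p$ vertex-disjoint copies of $F$, and $p\cG=\{pF:F\in\cG\}$. We let $\tau(H)$ be the largest number of triangles of $H$ that contain a common edge.

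Section~\ref{sec::tools} proves the counting lemma, and Section~\ref{sec::constructions} constructs the forbidden families. We deduce Theorems~\ref{thm::main} and~\ref{thm::single} in Section~\ref{sec::above}. The remaining results are proved in Section~\ref{sec::below}.

\section{Upper bound tools}\label{sec::tools}

Fix a rational $d\geq 1$ and an integer $\tau\geq 0$, and set
\[
k:=\floor{d}-1,\qquad \rho:=d-k\in[1,2).
\]

\begin{definition}\label{def::suspension}
Let $J$ be a connected bipartite graph with classes $P$ and $P'$, and let $0\leq s\leq k$. The \emph{suspension} $J^{(s)}$ is obtained from $J$ by adding sets $S$ and $S'$ of new vertices with $|S|=|S'|=k$ and $|S\cap S'|=s$, together with all edges between $S$ and $P$ and all edges between $S'$ and $P'$.
\end{definition}

Exchanging $P$ and $P'$ gives an isomorphic graph. For the rest of this section we make the following assumptions.
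\begin{enumerate}
\item[(A1)] $\cJ$ is a finite family of connected bipartite graphs, and every bipartite $\cJ$-free graph on $m$ vertices has $O(m^{2-1/\rho})$ edges.
\item[(A2)] $G$ is a graph containing no $J^{(s)}$ with $J\in\cJ$ and $0\leq s\leq\min\{k,\tau\}$.
\end{enumerate}
The next definition describes our candidate sets.

\begin{definition}
Let $\Lambda\geq 1$ be real. A \emph{$\Lambda$-cell} is a pair $(A,S)$ of subsets of $V(G)$ with $A\subseteq N(S)$ and $|A|\leq\Lambda^{d-|S|}$.
\end{definition}

When $\Lambda=n^{1/d}$, the bound on $|A|$ is roughly the expected size of $N(S)$ in $G(n,n^{-1/d})$. Constants in this section may depend on $d$, on $\cJ$, and on the graph being counted, but never on $G$ or $\Lambda$. We will often use the fact that, for real $y\geq 1$, a set of size $z$ can be split into at most $1+2z/y$ parts of size at most $y$.

\subsection{Edges between cells}

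\begin{lemma}\label{lem::edges}
There is a constant $C$ with the following property. Let $(A,S)$ and $(B,S')$ be $\Lambda$-cells with $|S|=i\leq k$, $|S'|=j\leq k$, and $|S\cap S'|\leq\tau$. Then
\[
e(A,B)\leq C\Lambda^{2d-i-j-1}.
\]
\end{lemma}

\begin{proof}
The vertices of $A\cap S'$ and $B\cap S$ contribute at most $k(|A|+|B|)$ to $e(A,B)$. This is at most $2k\Lambda^{2d-i-j-1}$, since $d-i\geq 1$ and $d-j\geq 1$. So at each step of the argument we may assume that $A$ and $B$ avoid $S\cup S'$. We use downward induction on $i+j$.

\textbf{Base case}: $i=j=k$. By taking a random bipartition of $V(G)$, we find disjoint sets $A'\subseteq A$ and $B'\subseteq B$ with $e(A',B')\geq e(A,B)/4$. Suppose that the bipartite graph between $A'$ and $B'$ contains some $J\in\cJ$. Since $J$ is connected, one of its classes lies in $A'$ and the other lies in $B'$. Adding $S$ and $S'$ gives a copy of $J^{(s)}$ with $s=|S\cap S'|$, contrary to (A2). So this bipartite graph is $\cJ$-free. It has at most $2\Lambda^{\rho}$ vertices, and (A1) gives $e(A',B')=O(\Lambda^{2\rho-1})$, as required.

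\textbf{Inductive step}: By symmetry, we may assume that $j<k$. Let $C_1$ be the constant for the pair $(i,j+1)$, and write $e(A,B)=K\Lambda^{2d-i-j-1}$.

For $x\in A$, the set $S'\cup\{x\}$ has size $j+1$ and has the same intersection with $S$ as $S'$ does. Split $B\cap N(x)$ into parts of size at most $\Lambda^{d-j-1}$. Each part forms a $\Lambda$-cell with $S'\cup\{x\}$, so by induction,
\[
e(A,B\cap N(x))\leq\left(1+\frac{2|B\cap N(x)|}{\Lambda^{d-j-1}}\right)C_1\Lambda^{2d-i-j-2}.
\]
Summing over $x\in A$ gives
\[
\sum_{y\in B}|A\cap N(y)|^2=\sum_{x\in A}e(A,B\cap N(x))\leq C_1(1+2K)\Lambda^{3d-2i-j-2}.
\]
By the Cauchy--Schwarz inequality, the left side is at least
\[
\frac{e(A,B)^2}{\Lambda^{d-j}}=K^2\Lambda^{3d-2i-j-2}.
\]
Hence $K^2\leq C_1(1+2K)$, and so $K\leq 2C_1+1$.
\end{proof}

Since Lemma~\ref{lem::edges} holds for every $\Lambda\geq 1$, it also bounds the number of vertices of large degree.

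\begin{lemma}\label{lem::tail}
Let $(A,S)$, $(B,S')$, $i$, $j$, and $C$ be as in Lemma~\ref{lem::edges}. For every $K\geq 1$,
\[
\left|\left\{x\in B:|A\cap N(x)|\geq K\Lambda^{d-i-1}\right\}\right|\leq\left(\frac{3C\Lambda}{K}\right)^{d-j}.
\]
\end{lemma}

\begin{proof}
Let $B'$ be the set on the left. We may assume that it is nonempty, so $|B'|=M^{d-j}$ for some real $M$ with $1\leq M\leq\Lambda$. Then $(B',S')$ is an $M$-cell. Split $A$ into at most $3(\Lambda/M)^{d-i}$ parts of size at most $M^{d-i}$, each of which forms an $M$-cell with $S$. Applying Lemma~\ref{lem::edges} to each part, we get
\[
K\Lambda^{d-i-1}M^{d-j}\leq e(A,B')\leq 3(\Lambda/M)^{d-i}\cdot CM^{2d-i-j-1}=3C\Lambda^{d-i}M^{d-j-1}.
\]
Thus $M\leq 3C\Lambda/K$.
\end{proof}

\subsection{Counting embeddings}

We state the counting lemma in a form suited to induction. One should think of $S_v$ as the images of the neighbors of $v$ that have already been embedded.

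\begin{lemma}\label{lem::count}
Let $H$ be a graph, and let $(A_v,S_v)$ be a $\Lambda$-cell for each $v\in V(H)$. Suppose that
\begin{enumerate}
\item $|S_v|+\deg_H(v)<d$ for every $v\in V(H)$, and
\item $|S_u\cap S_v|+|N_H(u)\cap N_H(v)|\leq\tau$ for every $uv\in E(H)$.
\end{enumerate}
Then the number of embeddings $\phi$ of $H$ into $G-\bigcup_v S_v$ with $\phi(v)\in A_v$ for all $v$ is
\[
O\left(\Lambda^{\sum_{v}(d-|S_v|)-e(H)}\right).
\]
\end{lemma}

\begin{proof}
We induct on $v(H)$, the case of no vertices being trivial. Fix a vertex $v$ of $H$, and put $D=\deg_H(v)$ and $\gamma=d-|S_v|$. By condition 1, we have $D<\gamma$. For $x\in A_v$, let $K(x)$ be the least real number $K\geq 1$ such that
\[
|A_u\cap N(x)|\leq K\Lambda^{d-|S_u|-1}\qquad\text{for all }u\in N_H(v).
\]

First we count the embeddings with $\phi(v)=x$, for a fixed $x\in A_v\setminus\bigcup_u S_u$. For each $u\in N_H(v)$, let $S'_u=S_u\cup\{x\}$, and split $A_u\cap N(x)$ into at most $3K(x)$ parts of size at most $\Lambda^{d-|S_u|-1}$. This is possible because $d-|S_u|-1>0$, and each part forms a $\Lambda$-cell with $S'_u$. For every other vertex $u$ of $H-v$, we keep $A_u$ and let $S'_u=S_u$.

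The sets $S'_u$ satisfy both conditions for $H-v$. Indeed, the size of $S_u$ increases by one exactly when $u$ loses the neighbor $v$. Since $x$ lies in none of the original sets $S_u$, the size of $S_u\cap S_w$ increases by one exactly when $u$ and $w$ lose the common neighbor $v$. Also, the restriction of $\phi$ to $H-v$ avoids $\bigcup_u S'_u$, because $\phi$ is injective. Finally,
\[
\sum_{u\neq v}(d-|S'_u|)-e(H-v)=\sum_{u\neq v}(d-|S_u|)-e(H).
\]
We apply induction to each of the at most $(3K(x))^D$ choices of parts. This shows that the number of embeddings with $\phi(v)=x$ is
\[
O\left(K(x)^D\,\Lambda^{\sum_{u\neq v}(d-|S_u|)-e(H)}\right).
\]

It remains to prove that $\sum_{x\in A_v}K(x)^D=O(\Lambda^\gamma)$. For $u\in N_H(v)$, condition 1 gives $|S_u|,|S_v|\leq k$, and condition 2 gives $|S_u\cap S_v|\leq\tau$. So Lemma~\ref{lem::tail} applies to $(A_u,S_u)$ and $(A_v,S_v)$. Consequently, for every integer $\ell\geq 0$, at most $D(3C\Lambda/2^\ell)^\gamma$ vertices $x\in A_v$ have $K(x)>2^\ell$. Therefore
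\[
\sum_{x\in A_v}K(x)^D\leq|A_v|+\sum_{\ell\geq 0}2^{(\ell+1)D}\cdot D\left(\frac{3C\Lambda}{2^\ell}\right)^{\gamma}=O(\Lambda^\gamma),
\]
where the series converges because $D<\gamma$.
\end{proof}

\section{Constructions of the forbidden families}\label{sec::constructions}

We now choose $\cJ$ so that the graphs given by Theorem~\ref{thm::lower} satisfy (A2). As before, $k=\floor{d}-1$ and $\rho=d-k$.

\begin{construction}\label{constr::family}
Let $H$ be a graph with at least one edge, let $d\geq 1$ be rational, and let $L$ be a positive integer. Take $(T,R)$ and $J\in(T,R)^L$ from Theorem~\ref{thm::edges}(b), applied with density $\rho$, and set $\cJ=\{J\}$. Define
\[
\cG(H,d,L):=\{K_{\ceil{d},L}\}\cup\left\{J^{(s)}:J\in\cJ,\ 0\leq s\leq\min\{k,\tau(H)\}\right\}.
\]
\end{construction}

To avoid using~\cite{CJ26}, one can instead take $(T,R)$ from Theorem~\ref{thm::edges}(a) and let $\cJ$ consist of the bipartite members of $(T,R)^L$. With either choice, $\cJ$ is a subfamily of $(T,R)^L$ satisfying (A1). Only the bounds on the number of forbidden graphs depend on the choice.

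\begin{prop}\label{prop::family}
Let $H$ be a graph with at least one edge, and let $d\geq 1$ be rational. There is a finite family $\cG$ such that
\begin{enumerate}
\item[(a)] $\ex(n,H,p\cG)=O(n^{g_d(H)})$ for every positive integer $p$, and
\item[(b)] $\ex(n,H[W],\cG)=\Omega(n^{g_d(H)})$ for some nonempty $W\subseteq V(H)$.
\end{enumerate}
One can take $|\cG|\leq\tau(H)+2$ in general, $|\cG|\leq\tau(H)+1$ if $d>\Delta(H)$, and $|\cG|=1$ if $d$ is an integer.
\end{prop}

\begin{proof}
Let $\cG=\cG(H,d,L)$ with $L$ sufficiently large.

We begin with (b). Root the suspension $T^{(s)}$ at the set $R^{(s)}$ consisting of $R$ and all the new vertices. Every unrooted vertex of $T$ has gained exactly $k$ edges, all of which go to roots. So $(T^{(s)},R^{(s)})$ has density $\rho+k=d$.

Each $J\in\cJ$ admits $L$ distinct embeddings of $T$ that agree on $R$. Since $T$ is connected and $R\neq\emptyset$, these embeddings all send a given class of $T$ into the same class of $J$. They therefore extend to $L$ distinct embeddings of $T^{(s)}$ into $J^{(s)}$ that agree on $R^{(s)}$. Thus $J^{(s)}$ contains a member of $(T^{(s)},R^{(s)})^L$. Also, $K_{\ceil{d},L}$ belongs to the $L$th power of the star with $\ceil{d}$ rooted leaves, which has density $\ceil{d}\geq d$.

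Let $W$ attain the maximum in the definition of $g_d(H)$. It is nonempty because $g_d(H)\geq 1$. Applying Theorem~\ref{thm::lower} to $H[W]$ and the rooted graphs above gives (b).

For (a), we first count in $\cG$-free graphs.

\begin{claim}\label{claim::free}
For every $U\subseteq V(H)$, an $n$-vertex $\cG$-free graph $G$ admits $O(n^{g_d(H)})$ embeddings of $H[U]$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim::free}]
We induct on $|U|$, the case $U=\emptyset$ being trivial. Suppose that some vertex $v$ has degree at least $d$ in $H[U]$. Since $G$ is $K_{\ceil{d},L}$-free, each embedding of $H[U\setminus\{v\}]$ extends to $v$ in fewer than $L$ ways, and we are done by induction.

Otherwise, $H[U]$ has maximum degree less than $d$. Assumptions (A1) and (A2) hold with $\tau=\tau(H)$. Apply Lemma~\ref{lem::count} to $H[U]$ with $\Lambda=n^{1/d}$ and $(A_v,S_v)=(V(G),\emptyset)$ for all $v\in U$. This gives $O(n^{|U|-e(H[U])/d})$ embeddings, which is $O(n^{g_d(H)})$.
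\end{proof}

Now let $G$ be a $p\cG$-free graph on $n$ vertices. For each $F\in\cG$, take a maximal collection of vertex-disjoint copies of $F$ in $G$, and let $Z$ be the set of vertices in all these copies. Then $|Z|=O(1)$, and $G-Z$ is $\cG$-free. An embedding of $H$ into $G$ is determined by a set $U\subseteq V(H)$, an embedding of $H[U]$ into $G-Z$, and a map $V(H)\setminus U\to Z$. So (a) follows from Claim~\ref{claim::free}.

Since $|\cJ|=1$, we have $|\cG|\leq\tau(H)+2$. Removing members from $\cG$ preserves (b). If $d>\Delta(H)$, then the proof of (a) never uses $K_{\ceil{d},L}$, so we may remove it. If $d$ is an integer, then $\rho=1$ and we may take $J=K_{1,L}$. Each $J^{(s)}$ then contains $K_{d,L}$, so we may remove all the suspensions.
\end{proof}

\section{Exponents above the independence number}\label{sec::above}

Both Theorem~\ref{thm::main} and Theorem~\ref{thm::single} follow from the next statement.

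\begin{theorem}\label{thm::technical}
Let $H$ be a graph with $t$ vertices and at least one edge, let $d\geq 1$ be rational, and let $\cG$ be given by Proposition~\ref{prop::family}. Then
\[
\ex(n,H,t\cG)=\Theta\big(n^{g_d(H)}\big).
\]
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop::family}(a). By part (b), there is a $\cG$-free graph on $n-t+1$ vertices with $\Omega(n^{g_d(H)})$ embeddings of $H[W]$. Add $t-1$ new vertices, each adjacent to all other vertices. Every copy of a member of $\cG$ uses a new vertex, so the resulting graph is $t\cG$-free. Since $W\neq\emptyset$, each of the embeddings of $H[W]$ extends to $H$ by sending $V(H)\setminus W$ to new vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
Let $t=v(H)$. The balanced complete $t$-partite graph shows that $\ex(n,H,K_{t+1})=\Theta(n^t)$. So assume that $\alpha(H)\leq r<t$. In particular, $H$ has an edge. Define the rational number $d$ by
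\[
\frac1d=\max\left\{\frac{|U|-r}{e(H[U])}:U\subseteq V(H),\ e(H[U])>0\right\}.
\]
The maximum is positive, as one sees by taking $U=V(H)$. Deleting one end of each edge of $H[U]$ leaves an independent set, so $|U|-e(H[U])\leq\alpha(H)\leq r$ for all $U$. Hence $d\geq 1$.

By the choice of $d$, every set $U$ that spans an edge satisfies $|U|-e(H[U])/d\leq r$, with equality for at least one such set. Independent sets have size at most $\alpha(H)\leq r$. Thus $g_d(H)=r$, and Theorem~\ref{thm::technical} realizes $r$ with at most $\tau(H)+2$ forbidden graphs. Finally, $\tau(H)\leq t-2$, and $\tau(H)=0$ when $H$ is triangle-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::single}]
As above, we may assume that $r<v(H)$. Let $d=e(H)/(v(H)-r)$, so that $d\geq\Delta$. Adding a vertex to $U$ increases $|U|-e(H[U])/d$ by at least $1-\Delta/d\geq 0$. Hence $g_d(H)=v(H)-e(H)/d=r$. We have $\tau(H)=0$, and either $d>\Delta$ or $d$ is an integer. So Theorem~\ref{thm::technical} applies with $|\cG|=1$.
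\end{proof}

\section{Exponents below the independence number}\label{sec::below}

\subsection{Cores}

For a core, we can force all copies of $H$ to share a prescribed number of vertices. This reduces the problem to an induced subgraph of our choice.

\begin{proof}[Proof of Theorem~\ref{thm::cores}]
Let $t=v(H)$. By Theorem~\ref{thm::main}, we may assume that $1\leq r<t$. A core with at least two vertices has an edge, so we can choose a set $U$ of $\floor{r}+1$ vertices that spans an edge. Then $\alpha(H[U])\leq r<|U|$. As in the proof of Theorem~\ref{thm::main}, there is a rational $d\geq 1$ with $g_d(H[U])=r$. Apply Proposition~\ref{prop::family} to $H[U]$ and $d$, obtaining a family $\cG$ and a nonempty set $W\subseteq U$.

A \emph{$U$-blowup} is a graph obtained from $H$ by replacing each vertex of $U$ with a nonempty independent set of twins. Let $\cF$ consist of $t\cG$, together with all unions of two copies of $H$ that are not subgraphs of any $U$-blowup. This is a finite family, and we claim that $\ex(n,H,\cF)=\Theta(n^r)$.

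For the lower bound, take a $\cG$-free graph on $n-t+|W|$ vertices with $\Omega(n^r)$ embeddings of $H[W]$. By a random choice, its vertices can be partitioned into sets $V_w$, for $w\in W$, so that $\Omega(n^r)$ of these embeddings send each $w$ into $V_w$. Keep only the edges between pairs $V_w,V_{w'}$ with $ww'\in E(H)$. Then add a copy of $H-W$, and join each of its vertices $u$ to all of $V_w$ whenever $uw\in E(H)$. The resulting graph has $\Omega(n^r)$ copies of $H$ and is a subgraph of a $U$-blowup. It is also $t\cG$-free, because we added fewer than $t$ vertices. So it is $\cF$-free.

For the upper bound, consider any embedding of $H$ into a $U$-blowup. Its composition with the projection onto $H$ is an endomorphism, and hence an automorphism. So every copy of $H$ in a $U$-blowup contains all $t-|U|$ vertices of $V(H)\setminus U$, and deleting them from that copy leaves a copy of $H[U]$.

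Now let $G$ be $\cF$-free, and fix a copy $H_0$ of $H$ in $G$. For any other copy $H_1$, the graph $H_0\cup H_1$ embeds in a $U$-blowup. Hence $H_1$ has $t-|U|$ vertices in $V(H_0)$ whose deletion leaves a copy of $H[U]$. Each copy of $H[U]$ arises in this way from $O(1)$ copies $H_1$. By Proposition~\ref{prop::family}(a), there are $O(n^r)$ copies of $H[U]$ in $G$.
\end{proof}

\subsection{Complete bipartite graphs}

We will check densities by distributing weights. Suppose that each edge of a rooted graph gives nonnegative weights of total at most $\theta$ to its two ends, and that every unrooted vertex receives at least $1$. Then $\theta\, i(W)\geq|W|$ for every set $W$ of unrooted vertices, so the density is at least $1/\theta$. Conversely, if the density is at least $1/\theta$, then the fractional form of Hall's theorem gives such a distribution in which every unrooted vertex receives exactly $1$ and every root receives $0$.

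\begin{proof}[Proof of Theorem~\ref{thm::bipartite}]
Let $H=K_{a,b}$. Exponents above $a+b$ are impossible, and Theorem~\ref{thm::main} covers $[b,a+b]$. The gap arises as it does for stars~\cite{EHK,ES25}. If every $K_{a,q}$ is $\cF$-free, then $\ex(n,H,\cF)=\Omega(n^b)$. Otherwise, all $\cF$-free graphs avoid some fixed $K_{a,q}$, and $\ex(n,H,\cF)=O(n^a)$. So no exponent in $(a,b)$ is realizable.

Now let $r\in[1,a]$ be rational, and set
\[
m=\ceil{r},\qquad\sigma=m-r,\qquad\theta=\frac{a+b-r}{ab}.
\]
Then $v(H)-\theta e(H)=r$, and
\begin{equation}\label{eq::theta}
\theta\geq\frac1b,\qquad\theta a-\frac{a-r}{b}=1.
\end{equation}
We will forbid the $L$th powers of finitely many rooted graphs of density at least $1/\theta$. For large $L$, Theorem~\ref{thm::lower} then gives the lower bound $\Omega(n^r)$.

Let $\{x_1,\dots,x_a\}$ be a class of $H$ of size $a$. Our first rooted graph is $H$ with roots $x_1,\dots,x_m$. Let each edge at $x_i$ give weight $0$ to $x_i$ if $i\leq m$ and weight $1/b$ if $i>m$, with the rest of $\theta$ going to its other end. Each $x_i$ with $i>m$ receives $1$, and each vertex of the other class receives $\theta a-(a-m)/b\geq 1$. So the density is at least $1/\theta$. Once its $L$th power is forbidden, fewer than $L$ embeddings of $H$ share given images of $x_1,\dots,x_m$. This finishes the proof if $\sigma=0$.

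Suppose that $\sigma>0$, so that $m\geq 2$. Let $(T,R)$ be the rooted tree of density $1/\sigma$ from Theorem~\ref{thm::edges}(a), and let $Y$ be a set of $m-2$ further vertices. An \emph{expansion} is a bipartite graph, with classes $X\supseteq V(T)\cup Y$ and $X'$, that is a union of complete bipartite graphs indexed by the edges $e$ of $T$. We require the one indexed by $e$ to have classes $X_e\subseteq X$ and $X'_e\subseteq X'$ with
\[
|X_e|=a,\qquad|X'_e|=b,\qquad X_e\cap(V(T)\cup Y)=e\cup Y.
\]
These graphs may otherwise overlap arbitrarily. We root each expansion at $R\cup Y$. Up to isomorphisms fixing $V(T)\cup Y$ pointwise, the number of expansions is some finite $q$.

\begin{claim}\label{claim::expansion}
Every expansion has density at least $1/\theta$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim::expansion}]
Choose weights $w(e,x)\geq 0$, for $x\in e\in E(T)$, so that each edge of $T$ gives at most $\sigma$ in total, each unrooted vertex receives exactly $1$, and each root receives $0$. For $z\in X'$, let $E_z=\{e:z\in X'_e\}$, let $V_z$ be the set of ends of the edges in $E_z$, and let $O_z=N(z)\setminus(V(T)\cup Y)$. Then $N(z)$ is the disjoint union of $Y$, $V_z$, and $O_z$. We have $|E_z|\geq 1$ and $|O_z|\geq a-m$. Since $T$ is a tree, we also have $|V_z|\geq|E_z|+1$.

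Let an edge $xz$ with $z\in X'$ give $x$ the weight
\[
0\ \text{ if }x\in Y,\qquad\frac1b\ \text{ if }x\in O_z,\qquad\frac1b\sum_{e\in E_z:\,x\in e}w(e,x)\ \text{ if }x\in V_z.
\]
This weight is at most $1/b\leq\theta$, and the rest of $\theta$ goes to $z$. Since $|X'_e|=b$ for all $e$, every unrooted vertex of $X$ receives at least $1$. Using~\eqref{eq::theta}, each $z\in X'$ receives at least
\begin{align*}
\theta\,(m-2+|V_z|+|O_z|)-\frac{\sigma|E_z|+|O_z|}{b}
&\geq\theta(m-1)+\left(\theta-\frac\sigma b\right)|E_z|+\left(\theta-\frac1b\right)|O_z|\\
&\geq\theta a-\frac{\sigma+a-m}{b}=1.\qedhere
\end{align*}
\end{proof}

Forbid the $L$th powers of all expansions as well, and let $G$ be an $n$-vertex graph with no forbidden subgraph. By a random choice, we can partition $V(G)$ into classes indexed by $V(H)$ so that a constant proportion of the embeddings of $H$ send every vertex into its own class. Let $\Phi$ be the set of these embeddings.

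Fix images $y_3,\dots,y_m$ for $x_3,\dots,x_m$. Let $\Gamma$ be the graph on $V(G)$ with an edge $\phi(x_1)\phi(x_2)$ for each $\phi\in\Phi$ that has these images. Given an embedding of $T$ into $\Gamma$, choose one such $\phi$ for each edge of $T$. Since the classes are disjoint, these choices extend the embedding of $T$ to an embedding of some expansion into $G$, with $Y$ sent to $y_3,\dots,y_m$ in a fixed order. It follows that fewer than $qL$ embeddings of $T$ into $\Gamma$ can agree on $R$. By Theorem~\ref{thm::edges}(a), the graph $\Gamma$ has $O(n^{2-\sigma})$ edges.

Each edge of $\Gamma$ comes from fewer than $L$ members of $\Phi$. Summing over the at most $n^{m-2}$ choices of $y_3,\dots,y_m$ gives $|\Phi|=O(n^{m-\sigma})=O(n^r)$.
\end{proof}

\subsection{Encoding a Tur\'an problem}

\begin{proof}[Proof of Proposition~\ref{prop::hard}]
Form $F^+$ by attaching two new leaves to every vertex of $F$, and let $H$ be the disjoint union of $F^+$ and $K_2$.

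Suppose first that $\ex(n,F)=\Theta(n^r)$. Forbid all unions of two distinct copies of $F$, and all graphs obtained by attaching three new leaves to one vertex of $F$. A graph avoiding these has $O(1)$ copies of $F^+$ and at most $\ex(n,F)+1$ edges, so it has $O(n^r)$ copies of $H$. On the other hand, the disjoint union of $F^+$ and an extremal $F$-free graph has only one copy of $F$, because $F$ is connected and has no leaves. This graph avoids the forbidden family and has $\Omega(n^r)$ copies of $H$.

Now suppose that $\ex(n,H,\cF)=\Theta(n^r)$, and let $G$ be an extremal graph on $n$ vertices. Since $r<2$, every $m$-vertex subgraph of $G$ has $O(m^r)=o(m^2)$ copies of $H$. Call a copy of $F^+$ in $G$ \emph{useful} if it extends to a copy of $H$, and call the non-leaf vertices of a useful copy \emph{central}.

If a central vertex has large degree $D$, then varying its two leaves gives $\Omega(D^2)$ copies of $H$ on $O(D)$ vertices. So all central vertices have degree less than some constant $D_0\geq v(H)$. Since $F$ is connected, each vertex is therefore central in only $O(1)$ useful copies.

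Let $M$ be the number of useful copies. Their union has $O(M)$ vertices and $\Omega(M)$ edges with two central ends. Each useful copy meets only $O(1)$ of these edges. If $M$ is large, this gives $\Omega(M^2)$ copies of $H$ in the union, so we must have $M=O(1)$. Hence $G$ has $\Omega(n^r)$ edges.

Repeatedly delete vertices of degree less than $D_0$. This removes $O(n)$ edges, so $\Omega(n^r)$ edges remain, as $r>1$. A copy of $F$ in the remaining graph would extend greedily to a copy of $H$ whose central vertices have degree at least $D_0$, which is impossible. Thus the remaining graph is $F$-free, and $\ex(n,F)=\Omega(n^r)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB26}
T.~Adamczewski and T.~F. Bloom, \emph{FrontierMath Erd\H{o}s}, arXiv:2609.25050.

\bibitem{AS16}
N.~Alon and C.~Shikhelman, \emph{Many $T$ copies in $H$-free graphs}, J. Combin. Theory Ser. B \textbf{121} (2016), 146--172.

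\bibitem{BB25}
B.~van der Beek and A.~Bishnoi, \emph{Rational exponents for generalized Tur\'an numbers}, arXiv:2510.19621.

\bibitem{BS74}
J.~A. Bondy and M.~Simonovits, \emph{Cycles of even length in graphs}, J. Combin. Theory Ser. B \textbf{16} (1974), 97--105.

\bibitem{BC18}
B.~Bukh and D.~Conlon, \emph{Rational exponents in extremal graph theory}, J. Eur. Math. Soc. \textbf{20} (2018), 1747--1757.

\bibitem{CJ26}
D.~Conlon, O.~Janzer, T.~Jiang, J.~Kim, J.~Lee, H.~Liu, S.~Longbrake, and L.~Yepremyan, \emph{A proof of the rational exponents conjecture}, arXiv:2610.18713.

\bibitem{EHK}
S.~English, A.~Halfpap, and R.~A. Krueger, \emph{Rational exponents for cliques}, arXiv:2409.08424.

\bibitem{ES25}
S.~English and S.~Spiro, \emph{Rational exponents for general graphs}, arXiv:2506.19061.

\bibitem{ES70}
P.~Erd\H{o}s and M.~Simonovits, \emph{Some extremal problems in graph theory}, Combinatorial Theory and its Applications I, North-Holland, 1970, 377--390.

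\bibitem{FK06}
Z.~F\"uredi and A.~K\"undgen, \emph{Moments of graphs in monotone families}, J. Graph Theory \textbf{51} (2006), 37--48.

\bibitem{GMV19}
D.~Gerbner, A.~Methuku, and M.~Vizer, \emph{Generalized Tur\'an problems for disjoint copies of graphs}, Discrete Math. \textbf{342} (2019), 3130--3141.

\bibitem{HN04}
P.~Hell and J.~Ne\v{s}et\v{r}il, \emph{Graphs and Homomorphisms}, Oxford University Press, 2004.

\bibitem{HY26}
J.~Hou and C.~Yang, \emph{On the generalized rational exponents conjecture}, arXiv:2608.19923.

\bibitem{JLY26}
O.~Janzer, S.~Longbrake, and L.~Yepremyan, \emph{On the generalized Tur\'an number of complete bipartite graphs}, arXiv:2606.09801.

\bibitem{KKL21}
D.~Y. Kang, J.~Kim, and H.~Liu, \emph{On the rational Tur\'an exponents conjecture}, J. Combin. Theory Ser. B \textbf{148} (2021), 149--172.

\bibitem{S24}
S.~Spiro, \emph{Random polynomial graphs for random Tur\'an problems}, arXiv:2212.08050.

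\end{thebibliography}

\end{document}
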